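\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[leqno]{amsmath}
\usepackage{amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\DeclareMathOperator{\tw}{tw}
\newcommand{\poi}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcounter{clm}
\newcommand{\sta}[1]{\par\medskip\refstepcounter{clm}\noindent(\theclm) {\itshape #1}\par\medskip}

\title{Anticomplete sets of nearly linear treewidth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Chudnovsky, Hajebi and Spirkl proved that a graph of large enough treewidth has two anticomplete induced subgraphs of treewidth at least $c$, unless it contains a large complete graph, complete bipartite graph or ample interrupted constellation as an induced subgraph. Their bound is at least of tower type in $c$. We show that treewidth $c^{1+o(1)}$ suffices, which is the optimal exponent. For graphs excluding a fixed complete graph and a fixed complete bipartite induced minor, we show that treewidth $O(c\sqrt h)$ forces $h$ pairwise anticomplete induced subgraphs of treewidth at least $c$. This is tight up to a constant factor.
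\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

We write $\poi=\{1,2,\ldots\}$ and $[n]=\{1,\ldots,n\}$. All graphs are finite and simple, and a set of vertices is identified with the subgraph it induces. \emph{Paths are always induced}, and the \emph{interior} of a path is obtained by deleting its ends. For a set $X$ of vertices, $N(X)$ consists of the vertices outside $X$ with a neighbor in $X$, and $N[X]=X\cup N(X)$. Two sets are \emph{anticomplete} if they are disjoint and no edge joins them. An \emph{induced minor} is obtained by deleting vertices and contracting edges. We denote treewidth by $\tw$, and follow \cite{diestel} for other terminology.

Chekuri and Chuzhoy \cite{cc} showed that treewidth $c\cdot\mathrm{polylog}(c)$ forces two disjoint subgraphs of treewidth at least $c$. If the two subgraphs are to be anticomplete, then some graphs must be excluded. Chudnovsky, Hajebi and Spirkl \cite{chs} determined which ones. Their motivation was the analogous problem of El-Zahar and Erd\H{o}s \cite{eez} on chromatic number, to which a negative answer has recently been announced \cite{lm}.

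An \emph{$s$-constellation} is a graph whose vertex set is partitioned into a path $L$ and a stable set $S$ of size $s$, where each vertex of $S$ has a neighbor in $L$. It is \emph{ample} if each vertex of $L$ has at most one neighbor in $S$. It is \emph{interrupted} if $S$ has an ordering $x_1,\ldots,x_s$ such that, whenever $i<j<l$, the vertex $x_l$ has a neighbor in the interior of every path from $x_i$ to $x_j$ with interior in $L$. These graphs go back to a construction of Bonamy et al.\ \cite{bonamy}.

\begin{theorem}[Chudnovsky, Hajebi, Spirkl \cite{chs}]\label{thm:chs}
Let $c,s,t\in\poi$. Every graph whose treewidth is large enough in terms of $c,s,t$ has an induced $K_{t+1}$, an induced $K_{t,t}$, an induced ample interrupted $s$-constellation, or two anticomplete sets of treewidth at least $c$.
\end{theorem}

The proof in \cite{chs} applies Ramsey's theorem to hypergraphs whose uniformity grows with $c$, so the resulting bound is at least of tower type. Later work bounds related quantities. Chudnovsky, Reinald and Thomass\'e \cite{crt} proved that $n$-vertex graphs with no $K_{t,t}$ subgraph and no two anticomplete sets of treewidth at least $c$ have treewidth $O_{c,t}(\log n)$. Hajebi \cite{hajebi} obtained bounds on pathwidth that are polynomial in the clique number. We know of no previous polynomial bound in answer to the following.

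\begin{question}\label{q:main}
How large, as a function of $c$, must the treewidth be in Theorem~\ref{thm:chs}?
\end{question}

The core of \cite{chs} is a version of Theorem~\ref{thm:chs} in which $K_{t,t}$ and the constellation are replaced by a complete bipartite induced minor. For that version, our first result gives the right order of magnitude, and does so for any number of sets.

\begin{theorem}\label{thm:minor}
For every $b\in\poi$ there exists $f_{\ref{thm:minor}}=f_{\ref{thm:minor}}(b)\in\poi$ such that for all $a,c,h\in\poi$, every graph $G$ with $\tw(G)>f_{\ref{thm:minor}}\cdot(c+a^{f_{\ref{thm:minor}}})\sqrt h$ contains one of the following:
\begin{enumerate}[\rm(a)]
\item $K_a$ as a subgraph;
\item $K_{b,b}$ as an induced minor;
\item $h$ pairwise anticomplete sets, each of treewidth at least $c$.
\end{enumerate}
\end{theorem}

For $a,b\ge3$ the order $c\sqrt h$ cannot be improved. Indeed, a planar graph of treewidth at least $c$ has $\Omega(c^2)$ vertices, so a square grid satisfies (c) only if its side is $\Omega(c\sqrt h)$.

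Our main result answers Question~\ref{q:main} up to a factor of $c^{o(1)}$.

\begin{theorem}\label{thm:main}
For all $s,t\in\poi$ and $\eps>0$ there exists $f_{\ref{thm:main}}=f_{\ref{thm:main}}(s,t,\eps)\in\poi$ such that for every $c\in\poi$, every graph $G$ with $\tw(G)>c^{1+\eps}+f_{\ref{thm:main}}$ contains one of the following:
\begin{enumerate}[\rm(a)]
\item $K_{t+1}$ or $K_{t,t}$ as an induced subgraph;
\item an ample interrupted $s$-constellation as an induced subgraph;
\item two anticomplete sets, each of treewidth at least $c$.
\end{enumerate}
\end{theorem}

The exponent is optimal. For $t\ge2$ and $s\ge7$, no wall satisfies (a) or (b), because an ample interrupted $7$-constellation has a $K_{3,3}$ minor \cite{chs}; and (c) requires $\tw(G)\ge c$. We do not know whether $c^{1+\eps}$ can be replaced by $O_{s,t}(c)$.

Sections~\ref{sec:tools}--\ref{sec:constellation} prove Theorem~\ref{thm:main}, and Section~\ref{sec:minor} proves Theorem~\ref{thm:minor}. Neither proof uses the results of \cite{chs}.

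\section{Hitting sets, instances and an outline of the proof}\label{sec:tools}

We begin with a standard fact. Connected sets are understood to be non-empty.

\begin{lemma}\label{lem:bags}
Let $F$ be a graph with a rooted tree decomposition whose bags have size at most $c$. For a connected set $X$, let $\beta(X)$ be the bag closest to the root that meets $X$.
\begin{enumerate}[\rm(a)]
\item If connected sets $X,X'$ are not anticomplete, then $X'$ meets $\beta(X)$ or $X$ meets $\beta(X')$.
\item Every family of connected sets has pairwise anticomplete members $X_1,\ldots,X_n$ such that $\beta(X_1)\cup\cdots\cup\beta(X_n)$ meets all members of the family.
\item Given non-negative vertex weights with sum at most $w$, and $p>0$, there is a set $W$ with $|W|\le cw/p$ such that each component of $F\setminus W$ has weight less than $p$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $X,X'$ are not anticomplete, then some bag meets both. Hence, if $\beta(X)$ is at least as far from the root as $\beta(X')$, then $X'$ meets $\beta(X)$. This proves (a). For (b), repeatedly choose a member $X$ with $\beta(X)$ farthest from the root, and discard all members meeting $\beta(X)$. For (c), apply (b) to the connected sets of weight at least $p$.
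\end{proof}

The next lemma is how we will usually recognize a constellation. For $l\in[2^s-1]$, let $\sigma(l)=s-e$, where $2^e$ is the largest power of two dividing $l$.

\begin{lemma}\label{lem:thread}
Let $S=\{x_1,\ldots,x_s\}$ be a stable set of size $s$, and let $L$ be a path disjoint from $S$ with disjoint subpaths $O_1,\ldots,O_{2^s-1}$ in this order. Suppose that $x_{\sigma(l)}$ has a neighbor in $O_l$ for every $l$, and that every edge between $S$ and $L$ joins $x_{\sigma(l)}$ to $O_l$ for some $l$. Then $S\cup L$ is an ample interrupted $s$-constellation.
\end{lemma}
\begin{proof}
The map $\sigma$ is onto $[s]$, so $S\cup L$ is an ample $s$-constellation. Between two distinct multiples of $2^{s-r+1}$ lies an odd multiple of $2^{s-r}$. Thus, if $i<j<r$, then every subpath of $L$ meeting both $N(x_i)$ and $N(x_j)$ contains some $O_l$ with $\sigma(l)=r$.
\end{proof}

Given a graph $G$ and $c\in\poi$, let $\tau(X)$, for $X\subseteq V(G)$, be the least size of a set $W$ with $\tw(X\setminus W)<c$. We will often use that
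\[\tw(X)<c+\tau(X)\qquad\text{and}\qquad\tau(X\setminus W)\ge\tau(X)-|W|\text{ for every }W.\]

Fix $s,t\in\poi$ and $0<\eps\le1/(2t)$. For $k\in\poi$, a \emph{$k$-instance} is a triple $(G,A,c)$, where $G$ is a graph, $A\subseteq V(G)$ and $c\in\poi$ with $c\le k^{1-\eps}$, such that:
\begin{enumerate}[(I1)]
\item $G$ has no $K_{t,t}$ subgraph and no induced ample interrupted $s$-constellation;
\item $G$ has no two anticomplete sets of treewidth at least $c$;
\item $|A|\le k$ and $\tw(G\setminus A)<c$; and
\item every vertex of $G$ has at most $k^{1-\eps}$ neighbors in $A$.
\end{enumerate}
Note that $(X,A\cap X,c)$ is then a $k$-instance for every $X\subseteq V(G)$, and that $\tau(X)\le|A\cap X|$. Throughout, ``for large $k$'' means for all $k$ above a threshold depending only on $s,t,\eps$ and the other constants in the statement. The threshold never depends on $G$, $A$ or $c$.

\begin{theorem}\label{thm:instance}
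For large $k$, every $k$-instance $(G,A,c)$ satisfies $\tau(G)<k/2$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}, assuming Theorem~\ref{thm:instance}]
Suppose that $G$ satisfies none of (a)--(c), and that $k=\tw(G)+1$ is large and exceeds $c^{1+\eps}$. By Ramsey's theorem, $G$ has no $K_{t',t'}$ subgraph, where $t'=(t+1)^t$. Let $\eps'=\min\{\eps/(1+\eps),1/(2t')\}$, so that $c\le k^{1-\eps'}$. Apply Lemma~\ref{lem:bags}(b) to an optimal tree decomposition of $G$ and the connected sets of treewidth at least $c$. No two of these are anticomplete, so we obtain a set $A$ with $|A|\le k$ and $\tw(G\setminus A)<c$.

Let $U$ be the set of vertices with more than $k^{1-\eps'}$ neighbors in $A$. Every $t'$-subset of $A$ has fewer than $t'$ common neighbors, so double counting gives $|U|\le t'(2k^{\eps'})^{t'}\le t'2^{t'}\sqrt k$. Now $(G\setminus U,A\setminus U,c)$ is a $k$-instance for the parameters $s,t',\eps'$, and $\tau(G\setminus U)\ge k-c-|U|\ge k/2$. This contradicts Theorem~\ref{thm:instance}.
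\end{proof}

Here is the plan for Theorem~\ref{thm:instance}. In Section~\ref{sec:heavy} we route paths between vertices of $A$ with low congestion. If these paths have few neighbors in $A$, then a lemma on induced stars from Section~\ref{sec:stars} lets us assemble them into an interrupted constellation. Hence every induced subgraph with large $\tau$ has many paths that avoid $A$ and have $k^{1-o(1)}$ neighbors in $A$.

In Section~\ref{sec:constellation} we deduce that every such subgraph has an induced subgraph, still with large $\tau$, whose treewidth drops below $c$ upon deleting the neighborhood of a single vertex. Repeating this $s+t$ times produces the stable set of an interrupted constellation, one vertex at a time.

\section{Induced stars}\label{sec:stars}

Consider a finite digraph whose vertex set is partitioned into \emph{blocks} $V_1,\ldots,V_m$, each carrying a probability measure. Two vertices are \emph{neighbors} if an arc joins them in either direction. We call this a \emph{$(k,\alpha)$-system} if for all distinct $i,j\in[m]$:
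\begin{enumerate}[(S1)]
\item the neighbors in $V_j$ of any vertex of $V_i$ have measure at most $k^{-\alpha}$; and
\item if $U\subseteq V_i$ and $U'\subseteq V_j$ have measure at least $k^{-\alpha}$, then for some vertex in one of $U,U'$, its in-neighbors in the other set have measure at least $k^{-2}$.
\end{enumerate}
A \emph{$q$-star} consists of a vertex (its \emph{center}) and $q$ pairwise non-adjacent in-neighbors of it (its \emph{leaves}), with all $q+1$ vertices in different blocks.

The following lemma is modeled on the work of Scott, Seymour and Spirkl \cite{sss} on ordered forests. We need to control the direction of the arcs, so we give a proof.

\begin{lemma}\label{lem:star}
For every integer $q\ge0$ and every $\alpha>0$ there exists $m=f_{\ref{lem:star}}(q,\alpha)\in\poi$ such that for large $k$, every $(k,\alpha)$-system with $m$ blocks has a $q$-star.
\end{lemma}
\begin{proof}
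We use induction on $q$; the case $q=0$ is trivial. Let
\[n=f_{\ref{lem:star}}(q-1,\alpha/2),\quad\phi=\alpha/(8n),\quad J=\lceil2/\phi\rceil,\quad m=2n(J+1).\]
Write $\mu$ for the measure on each block.

\sta{There exist $0<d\le k^{-\alpha}$ and sets $H_1,\ldots,H_n,Y_1,\ldots,Y_n$ in $2n$ different blocks with the following properties. Each vertex in one of these sets has neighbors of measure at most $d$ in each of the others. Moreover, $\mu(H_l)\ge k^{-\phi}$, and each vertex of $H_l$ has in-neighbors of measure at least $dk^{-2\phi}$ in $Y_l$.\label{st:pairs}}

Call $j\in\{0,\ldots,J\}$ \emph{attainable} if there are at least $m-2nj$ indices $i$, with sets $U_i\subseteq V_i$ of measure at least $1-3mjk^{-\phi}$, such that each vertex in one of these sets has neighbors of measure at most $k^{-\alpha-j\phi}$ in each of the others. By (S1), $0$ is attainable, and by (S2), $J$ is not. Choose an attainable $j$ such that $j+1$ is not attainable, take sets $U_i$ witnessing this, and let $d=k^{-\alpha-j\phi}$.

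For $i\ne i'$, let $H_{i,i'}$ be the set of vertices in $U_i$ whose in-neighbors in $U_{i'}$ have measure at least $dk^{-2\phi}$. It suffices to find $n$ pairwise disjoint pairs $(i,i')$ with $\mu(H_{i,i'})\ge k^{-\phi}$. If these do not exist, then after discarding at most $2n$ indices we have $\mu(H_{i,i'})<k^{-\phi}$ for all $i\ne i'$. Delete all the sets $H_{i,i'}$. The adjacent pairs in $U_i\times U_{i'}$ now have product measure at most $2dk^{-2\phi}$. So the vertices of $U_i$ whose neighbors in $U_{i'}$ have measure more than $dk^{-\phi}$ form a set of measure at most $2k^{-\phi}$. Deleting these sets too shows that $j+1$ is attainable, a contradiction. This proves \eqref{st:pairs}.

\sta{There are sets $X_l\subseteq Y_l$ and $H^*_l\subseteq H_l$, for $l\in[n]$, such that $\mu(H_l^*)\ge k^{-\alpha/2}$, and each vertex of $H_l^*$ has an in-neighbor in $X_l$ and no neighbor in $X_{l'}$ for $l'\ne l$.\label{st:cover}}

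Let $p=\lfloor1/(2nd)\rfloor\ge1/(4nd)$. Take $p$ independent samples from the block containing $Y_l$, and let $X_l$ consist of those that lie in $Y_l$. Let $H_l^*$ be the set of all vertices in $H_l$ with an in-neighbor in $X_l$ and no neighbor in any other $X_{l'}$. Also choose a random vertex $v_l$ from the block containing $H_l$. All choices are independent.

With probability at least $k^{-n\phi}$ we have $v_l\in H_l$ for all $l$. Given this, a fixed vertex of $Y_l$ is adjacent to $v_{l'}$ with probability at most $dk^{\phi}\le k^{\phi-\alpha}$. Let $N_l$ be the set of in-neighbors of $v_l$ in $Y_l$ that are adjacent to no other $v_{l'}$. By Markov's inequality, with conditional probability at least $1/2$ we have $\mu(N_l)\ge dk^{-2\phi}/2$ for all $l$.

Fix such $v_1,\ldots,v_n$. Their neighbors in $Y_l$ have measure at most $nd$. The probability that exactly one of the $p$ samples is such a neighbor, and that it lies in $N_l$, is at least
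\[p\,\mu(N_l)(1-nd)^{p-1}\ge k^{-2\phi}/(16n).\]
If this happens for every $l$, then $v_l\in H_l^*$ for every $l$. Therefore
\[\E\prod_{l=1}^n\mu(H^*_l)=\Pr[v_l\in H_l^*\text{ for all }l]\ge\frac12\left(\frac{k^{-3\phi}}{16n}\right)^n\ge k^{-\alpha/2}.\]
Some choice of $X_1,\ldots,X_n$ attains this bound. This proves \eqref{st:cover}.
\medskip

With their measures normalized, $H_1^*,\ldots,H_n^*$ form a $(k,\alpha/2)$-system. By induction it has a $(q-1)$-star, say with center in $H_l^*$. By \eqref{st:cover}, adding an in-neighbor of the center from $X_l$ gives a $q$-star.
\end{proof}

\section{Paths with many neighbors}\label{sec:heavy}

A random set of vertices has \emph{congestion at most $\lambda$} if each vertex belongs to it with probability at most $\lambda$. The goal of this section is the following.

\begin{theorem}\label{thm:heavy}
Let $0<\delta\le\eps$. For large $k$, if $(G,A,c)$ is a $k$-instance with $\tau(G)\ge k^{1-\delta/20}$, then there is a random path $R$ in $G\setminus A$, of congestion at most $k^{\delta-1}$, that always satisfies $|N(R)\cap A|\ge k^{1-\delta}$.
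\end{theorem}

For the rest of the section, fix such $\delta$, $k$ and $(G,A,c)$, and put
\[\eta=\delta/20,\qquad h=2\lceil2/\eta\rceil+2,\qquad\lambda=k^{4\eta-1}.\]
Our first step combines the minimax theorem with an exchange argument familiar from Erd\H{o}s--P\'osa theory (see \cite{rrst}).

\begin{lemma}\label{lem:route}
There are a non-empty set $B\subseteq A$, a set $F\subseteq V(G)\setminus B$ with $\tw(F)<c$, and a random set $Q(u,v)$ for each $(u,v)\in B^2$, with the following properties.
\begin{enumerate}[\rm(a)]
\item Each $Q(u,v)$ is either empty or a path in $B\cup F$ from $u$ to $v$ with at most $h$ vertices in $B$.
\item For $(u,v)$ uniform in $B^2$, the set $Q=Q(u,v)$ has congestion at most $\lambda$, and is empty with probability at most $5k^{-\eta}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Give each vertex of $A$ the cost $\theta=\tau(G)/(2k)\le1/2$, and each other vertex the cost $1$. Let $D$ have minimum cost subject to $\tw(G\setminus D)<c$, and put $B=D\cap A$ and $F=G\setminus D$. Since $A$ costs at most $\tau(G)/2$, we have $|D\setminus A|\le\tau(G)/2$, and so $|B|\ge\tau(G)/2$. Let $a=\lceil|B|k^{-\eta}\rceil$. Then $a\le2|B|k^{-\eta}$ and $\theta a\ge k^{1-3\eta}/4$.

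\sta{Any two disjoint $a$-subsets $B_1,B_2$ of $B$ are joined by at least $\theta a$ disjoint paths with interiors in $F$.\label{st:linked}}

Otherwise, by Menger's theorem, a set $W$ with $|W|<\theta a$ separates $B_1$ from $B_2$ in $B_1\cup B_2\cup F$. Let $X_i$ be the union of the components of $(B_1\cup B_2\cup F)\setminus W$ that meet $B_i$. By (I2) we may assume that $\tw(X_1)<c$. Now $(B_1\cup F)\setminus W$ is the union of $X_1$ and a subset of $F$ anticomplete to $X_1$, so its treewidth is less than $c$. But $(D\setminus B_1)\cup W$ costs less than $D$, a contradiction. This proves \eqref{st:linked}.
\medskip

A \emph{routing} assigns to each $(u,v)\in B^2$ a set as in (a), with at most a $5k^{-\eta}$ fraction of the sets empty.

\sta{For any non-negative vertex weights with sum $1$, there is a routing in which every set has weight at most $\lambda$.\label{st:routing}}

Let $\Gamma$ be the graph on $B$ in which two vertices are adjacent if they are joined by a path with interior in $F$ and weight at most $1/(\theta a)$. By \eqref{st:linked}, $\Gamma$ has an edge between any two disjoint $a$-sets. Put $g=k^\eta/10$, and choose a largest set $E\subseteq B$ with $|E|\le2a$ and $|N_\Gamma(E)|\le g|E|$. Then $|E|<a$, for otherwise $|N_\Gamma(E)|>|B|-3a\ge2ga$.

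By maximality, each non-empty $U\subseteq B\setminus E$ with $|U|\le a$ has more than $g|U|$ neighbors in $\Gamma\setminus E$. Hence every ball of radius $\lceil2/\eta\rceil$ in $\Gamma\setminus E$ has at least $a$ vertices, and so $\Gamma\setminus E$ has diameter at most $h-1$. Consequently, any two distinct vertices of $B\setminus E$ are joined by a path as in (a) of weight at most $h/(\theta a)\le\lambda$. The other pairs form a fraction at most $(2a+1)/|B|\le5k^{-\eta}$ of $B^2$. This proves \eqref{st:routing}.
\medskip

By \eqref{st:routing} and the minimax theorem, there is a random routing in which each vertex lies in an expected fraction at most $\lambda$ of the sets. Let $Q(u,v)$ be the set it assigns to $(u,v)$.
\end{proof}

The next lemma is the heart of the proof. The idea of sampling paths from a flow so that those with no common terminal are anticomplete is due to Korhonen and Lokshtanov \cite{kl}.

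\begin{lemma}\label{lem:notlight}
With $B$ and $Q$ as in Lemma~\ref{lem:route}, we have $\E|N[Q]\cap B|\ge k^{1-\delta/2}$.
\end{lemma}
\begin{proof}
Suppose not. We will construct an ample interrupted $s$-constellation. Let
\[\gamma=\sqrt{c\lambda},\qquad q=9h2^s,\qquad m_0=f_{\ref{lem:star}}(q,\eta/4),\qquad m=sm_0.\]
Since $\eps\ge20\eta$, we have $\lambda\le\gamma\le k^{-8\eta}$.

Mark one vertex in each component of $Q\setminus B$, and weight each vertex of $F$ by the probability that it is marked. The total weight is at most $h$. By Lemma~\ref{lem:bags}(c), there is $W\subseteq F$ with $|W|\le ch/\gamma$ such that each component of $F\setminus W$ has weight less than $\gamma$. The probability that $Q$ meets $W$ is at most $\lambda|W|\le h\gamma$. Replace each $Q(u,v)$ by the empty set whenever it meets $W$. Now $Q$ is empty with probability at most $6k^{-\eta}$.

A \emph{cell} is a component of $F\setminus W$ or a single vertex of $B$. Then $Q$ meets at most $2h$ cells, and meets any given cell with probability at most $\gamma$. Two sets \emph{clash} if they meet a common cell or are not anticomplete. Every edge between different cells has an end in $B$. Hence two independent copies of $Q$ clash with probability at most
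\[2h\gamma+2\lambda k^{1-\delta/2}\le k^{-\eta}.\]

For each $i\in[m]$, choose \emph{terminals} $b^i_0,\ldots,b^i_{11}$ uniformly and independently from $B$. Given these, sample independently
\[Q^i_j=Q(b^i_{j-1},b^i_j)\quad(j\in[11]),\qquad Q^{i,i'}=Q(b^i_{11},b^{i'}_0)\quad(i'\ne i).\]
Two of these sets are \emph{remote} if their definitions involve four different terminal variables. Remote sets are independent copies of $Q$. Let $\mathcal G$ be the event that none of the sets is empty and no two remote sets clash. It fails with probability $O(k^{-\eta})$.

The \emph{frame} consists of all the variables $b^i_0,b^i_1,b^i_{10},b^i_{11},Q^i_1,Q^i_{11},Q^{i,i'}$. Fix an outcome of the frame given which $\mathcal G$ still fails with probability $O(k^{-\eta})$. What remains random are the $m$ independent tuples
\[(b^i_2,\ldots,b^i_9,Q^i_2,\ldots,Q^i_{10}),\]
whose distributions we denote by $\mu_1,\ldots,\mu_m$. Fixing the frame does not change the joint distribution of $Q^i_3,\ldots,Q^i_9$.

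Let $\Omega_i$ be the set of outcomes of the $i$th tuple given which $\mathcal G$ fails with probability at most $k^{-\eta/2}$. By Markov's inequality, $\mu_i(\Omega_i)=1-O(k^{-\eta/2})$. For $\omega\in\Omega_i$, all requirements of $\mathcal G$ that involve only $\omega$ and the frame hold.

Color the cells uniformly and independently with $m$ colors. Let $V_i$ consist of those $\omega\in\Omega_i$ for which every cell meeting $Q^i_2\cup\cdots\cup Q^i_{10}$ has color $i$. A point of $\prod_i\Omega_i$ that satisfies $\mathcal G$ uses disjoint sets of at most $18h$ cells in its $m$ coordinates. It therefore lies in $\prod_iV_i$ with probability at least $m^{-18hm}$. So we can fix a coloring in which every $\mu_i(V_i)$ is at least $\zeta=m^{-18hm}/2$.

\sta{Let $i\in[m]$. To each $\omega\in V_i$ we can assign a path $O(\omega)\subseteq Q^i_2\cup\cdots\cup Q^i_{10}$, disjoint from $Q^i_1\cup Q^i_{11}$, such that:
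\begin{itemize}
\item its first vertex is its only vertex with a neighbor in $Q^i_1$, and its last vertex is its only vertex with a neighbor in $Q^i_{11}$; and
\item $\tw\big(\bigcup_{\omega\in U}O(\omega)\big)\ge c$ for every $U\subseteq V_i$ with $\mu_i(U)>6\gamma$.
\end{itemize}\label{st:objects}}

We omit the superscript $i$. Among $Q_1,\ldots,Q_{11}$, consecutive paths intersect and non-consecutive paths are anticomplete. For $j=2,4,\ldots,10$, let $M_j\subseteq Q_j$ be the interior of a shortest path from $Q_{j-1}$ to $Q_{j+1}$ in $Q_{j-1}\cup Q_j\cup Q_{j+1}$, chosen as a function of these three paths. Its first vertex is its only vertex with a neighbor in $Q_{j-1}$, and likewise for its last vertex and $Q_{j+1}$. For $j\le8$, join the last vertex of $M_j$ to the first vertex of $M_{j+2}$ by a shortest path with interior in $Q_{j+1}$. The result is a path $O(\omega)$ satisfying the first bullet.

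Let $y$ and $y'$ be the first vertices of $M_4$ and $M_8$, when these paths are defined. They are functions of $(Q_3,Q_4,Q_5)$ and $(Q_7,Q_8,Q_9)$ respectively, so they are independent under $\mu_i$. Suppose that $X=\bigcup_{\omega\in U}O(\omega)$ has treewidth less than $c$. By Lemma~\ref{lem:bags}(c), there is $W'$ with $|W'|\le c/\gamma$ such that each component of $X\setminus W'$ contains $y$ with probability less than $\gamma$. For $\omega\in U$, the subpath of $O(\omega)$ from $y$ to $y'$ lies in $Q_4\cup\cdots\cup Q_8$. So either this union meets $W'$, or $y$ and $y'$ lie in the same component of $X\setminus W'$. Hence $\mu_i(U)\le5\lambda c/\gamma+\gamma=6\gamma$. This proves \eqref{st:objects}.
\medskip

Define a digraph with blocks $V_1,\ldots,V_m$ as follows. For $\omega,\omega'$ in different blocks, there is an arc from $\omega$ to $\omega'$ if some vertex of $O(\omega')\cap B$ has a neighbor in $O(\omega)$. The two paths meet no common cell, so they are anticomplete exactly when $\omega$ and $\omega'$ are non-adjacent. By the definition of $\Omega_i$, the neighbors in $V_j$ of any $\omega\in V_i$ have $\mu_j$-measure at most $k^{-\eta/2}$.

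\sta{Any subsets $V_i'\subseteq V_i$ with $\mu_i(V_i')\ge\zeta/2$, with their measures normalized, form a $(k,\eta/4)$-system.\label{st:system}}

We have (S1) because $2k^{-\eta/2}/\zeta\le k^{-\eta/4}$. Suppose that $U,U'$ violate (S2). If $b\in B$ lies in $O(\omega')$ for some $\omega'\in U'$, then the $\omega\in U$ for which $b$ has a neighbor in $O(\omega)$ are in-neighbors of $\omega'$. They therefore have normalized measure less than $k^{-2}$. As $|B|\le k$, the members of $U$ with an out-neighbor in $U'$ have normalized measure at most $1/k$. The same holds with $U$ and $U'$ exchanged. Removing these members leaves two sets with no arcs between them, each of unnormalized measure at least $(k^{-\eta/4}-k^{-1})\zeta/2>6\gamma$. By \eqref{st:objects}, this contradicts (I2). This proves \eqref{st:system}.
\medskip

Split the blocks into $s$ groups of size $m_0$. For $r=1,\ldots,s$ in turn, delete from the $r$th group all neighbors of the stars already chosen, and use \eqref{st:system} and Lemma~\ref{lem:star} to choose a $q$-star in what remains. This is possible because each block loses measure at most $s(q+1)k^{-\eta/2}\le\zeta/2$. The path assigned to the center of the $r$th star has at most $9h$ vertices in $B$. So one of them, say $x_r$, has a neighbor in $O(\omega)$ for at least $2^s$ leaves $\omega$ of that star.

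Let $n=2^s-1$. Choose distinct leaves $\omega_1,\ldots,\omega_n$, with $\omega_l$ in the $\sigma(l)$th star, such that $x_{\sigma(l)}$ has a neighbor in $O_l=O(\omega_l)$. Let $\omega_l\in V_{i_l}$, and for $l<n$ put
\[C_l=Q^{i_l}_{11}\cup Q^{i_l,i_{l+1}}\cup Q^{i_{l+1}}_1.\]
The sets $O_1,C_1,O_2,\ldots,C_{n-1},O_n$ are connected and disjoint. Non-consecutive ones are anticomplete, by the choice of the stars and since remote sets do not clash. Moreover, the vertices of $O_l\cup O_{l+1}$ with a neighbor in $C_l$ are exactly the last vertex of $O_l$ and the first vertex of $O_{l+1}$. Hence the union of these sets contains a path $L$ with subpaths $O_1,\ldots,O_n$ in this order.

The vertices $x_1,\ldots,x_s$ are distinct, pairwise non-adjacent and not in $L$. Each $x_r$ is anticomplete to every $C_l$, and to every $O_l$ with $\sigma(l)\ne r$. Lemma~\ref{lem:thread} now contradicts (I1).
\end{proof}

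\begin{proof}[Proof of Theorem~\ref{thm:heavy}]
Let $Q$ be as in Lemma~\ref{lem:route}. Let $\mathcal H$ be the event that some component of $Q\setminus A$ has at least $k^{1-\delta}$ neighbors in $A$. There are at most $|Q\cap A|$ such components, since the ends of $Q$ lie in $A$. So if $\mathcal H$ fails, then (I4) gives $|N[Q]\cap A|\le3k^{1-\delta}|Q\cap A|$. Also $\E|Q\cap A|\le k\lambda=k^{\delta/5}$. By Lemma~\ref{lem:notlight},
\[k^{1-\delta/2}\le3k^{1-4\delta/5}+k\Pr[\mathcal H],\]
and so $\Pr[\mathcal H]\ge k^{-\delta/2}/2$. Condition on $\mathcal H$, and let $R$ be a component witnessing it. Its congestion is at most $2k^{\delta/2}\lambda\le k^{\delta-1}$.
\end{proof}

\section{From paths to interrupted constellations}\label{sec:constellation}

In this section we prove Theorem~\ref{thm:instance}. We need the following classical result.

\begin{theorem}[Erd\H{o}s \cite{erdos}]\label{thm:erdos}
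For every $M\ge2$ and all sufficiently large $n$, every $3$-uniform hypergraph with $n$ vertices and at least $n^{3-1/M^2}$ edges contains a complete $3$-partite hypergraph with parts of size $M$.
\end{theorem}

\begin{lemma}\label{lem:onevertex}
For every $0<\delta\le\eps/4$ there exists $\eta=\eta(\delta)>0$ such that for large $k$, every $k$-instance $(G,A,c)$ with $\tau(G)\ge k^{1-\eta}$ has a vertex $x\in A$ and a set $X\subseteq V(G)$ with $\tau(X)\ge k^{1-\delta}$ and $\tw(X\setminus N[x])<c$.
\end{lemma}
\begin{proof}
Let
\[M=2^s,\quad\delta'=\delta/(10M^2),\quad\eta=\delta'/40,\quad n=\lfloor k^{\delta/2}\rfloor,\quad\rho=k^{-3\delta'},\]
and suppose that no such $x$ and $X$ exist.

\sta{For every $T\subseteq A$ with $|T|\le n$, there is a random path $R_T$ in $G\setminus(A\cup N[T])$, of congestion at most $k^{\delta'-1}$, that always has at least $k^{1-\delta'}$ neighbors in $A$.\label{st:avoid}}

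Let $x\in A$ and $X\subseteq V(G)$, and let $W$ be a smallest set with $\tw(X\setminus(N[x]\cup W))<c$. By our supposition $\tau(X\setminus W)<k^{1-\delta}$, and so $\tau(X\setminus N[x])=|W|>\tau(X)-k^{1-\delta}$. Applying this to the vertices of $T$ in turn gives
\[\tau(G\setminus N[T])\ge k^{1-\eta}-k^{1-\delta/2}\ge k^{1-\delta'/20}.\]
Now apply Theorem~\ref{thm:heavy} to $G\setminus N[T]$. This proves \eqref{st:avoid}.
\medskip

Choose $y_1,\ldots,y_n$ uniformly and independently from $A$. For a $3$-subset $I$ of $[n]$, let $T=\{y_i:i\notin I\}$. Let $p_I$ be the probability, over the choice of $R_T$, that $y_i$ has a neighbor in $R_T$ for all $i\in I$. These three vertices are independent of $T$, so $\E p_I\ge\rho$. By (I4), the probability that two of the $y_i$ are equal or adjacent is at most $n^2(k^{1-\eps}+1)/k^{1-\eta}\le\rho/2$. So we can fix a stable set $Y=\{y_1,\ldots,y_n\}$ of size $n$ for which the average of $p_I$ is at least $\rho/2$. From now on we regard $I$ as a subset of $Y$, and call it \emph{good} if $p_I\ge\rho/4$. At least a $\rho/4$ fraction of the triples are good.

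Suppose that all three vertices of a good triple $I$ have a neighbor in $R_{Y\setminus I}$, and take a minimal subpath $O$ with the same property. By minimality, we can write $I=\{u,x,v\}$ so that $O$ is the interior of a path from $u$ to $v$. Some vertex of $I$ plays the role of $x$ with probability at least $\rho/12$; call it the \emph{middle} of $I$. Conditioning on this event gives:

\sta{For each good triple $I=\{u,x,v\}$ with middle $x$, there is a random path $O_I$ in $G\setminus A$, of congestion at most $12k^{4\delta'-1}$, that is the interior of a path from $u$ to $v$, contains a neighbor of $x$, and is anticomplete to $Y\setminus I$.\label{st:triple}}

By averaging, $Y$ has a partition into classes $Y_1,Y_2,Y_3$ such that at least a $2/27$ fraction of the good triples meet all three classes and have their middle in $Y_1$. There are at least $\rho n^3/400\ge n^{3-1/M^2}$ such triples. By Theorem~\ref{thm:erdos}, there are $M$-subsets $Y_j'\subseteq Y_j$ such that every triple meeting each of $Y_1',Y_2',Y_3'$ is good and has its middle in $Y'_1$.

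Choose distinct $x_1,\ldots,x_s\in Y_1'$, and distinct $u_0,\ldots,u_{M-1}$ alternately from $Y_2'$ and $Y_3'$. For $l\in[M-1]$, independently sample a path $O_l$ as in \eqref{st:triple} for the triple $\{u_{l-1},x_{\sigma(l)},u_l\}$. By Lemma~\ref{lem:bags}(a) applied to $G\setminus A$, two of these paths fail to be anticomplete with probability at most $24ck^{4\delta'-1}\le24k^{4\delta'-\eps}$. So for some outcome they are pairwise anticomplete. Then $u_0,O_1,u_1,\ldots,O_{M-1},u_{M-1}$ form a path, and Lemma~\ref{lem:thread} contradicts (I1).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:instance}]
Suppose that $\tau(G)\ge k/2$. Let $r=s+t$ and $p=k^{1-\eps/2}$. Put $\delta_{r+1}=\eps/4$, and for $j=r,\ldots,1$ put $\delta_j=\min\{\delta_{j+1},\eta(\delta_{j+1}/2)\}$, with $\eta(\cdot)$ as in Lemma~\ref{lem:onevertex}.

We construct sets $V(G)=X_1\supseteq\cdots\supseteq X_{r+1}$ with $\tau(X_j)\ge k^{1-\delta_j}$, and for each $j\in[r]$, a vertex $x_j\in A\cap X_j$ and a set $H_j$ such that
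\[A\cap X_{j+1}\subseteq X_{j+1}\setminus N(x_j)\subseteq H_j.\]

Given $X_j$, Lemma~\ref{lem:onevertex} provides $x_j\in A\cap X_j$ and $X\subseteq X_j$ with $\tau(X)\ge k^{1-\delta_{j+1}/2}$ and $\tw(X\setminus N[x_j])<c$. By Lemma~\ref{lem:bags}(c), there is $W$ with $|W|\le ck/p\le p$ such that each component of $H_j=X\setminus(N[x_j]\cup W)$ has fewer than $p$ vertices in $A$. Obtain $X_{j+1}$ from $X$ by deleting
\begin{itemize}
\item $W$ and $A\cap N[x_j]$; and
\item for each $i<j$, the vertices of $A$ in the component of $H_i$ that contains $x_j$.
\end{itemize}
At most $(r+1)p$ vertices are deleted, so $\tau(X_{j+1})\ge k^{1-\delta_{j+1}}$. This completes the construction.

By (I1), $x_1,\ldots,x_t$ have fewer than $t$ common neighbors. Delete these from $X_{r+1}$. By (I2), exactly one component $K$ of the remaining graph has treewidth at least $c$. Thus
\[|A\cap K|\ge\tau(K)\ge k^{1-\eps/4}-t>(r+1)p.\]
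We can therefore choose distinct non-adjacent vertices $x_{r+1},x_{r+2}\in A\cap K$ that lie in different components of $H_i$ for every $i\in[r]$. Let $L$ be the interior of a path in $K$ from $x_{r+1}$ to $x_{r+2}$. Note that $\{x_1,\ldots,x_{r+2}\}$ is a stable set of size $r+2$ disjoint from $L$.

\sta{If $i<j<l\le r+2$, then $x_i$ has a neighbor in the interior of every path from $x_j$ to $x_l$ with interior in $L$.\label{st:interrupt}}

Such a path lies in $X_{i+1}$, and its ends lie in different components of $H_i$. Since $X_{i+1}\setminus N(x_i)\subseteq H_i$, its interior meets $N(x_i)$. This proves \eqref{st:interrupt}.
\medskip

Let $S=\{x_{t+1},\ldots,x_r\}$. By \eqref{st:interrupt} with $j=r+1$ and $l=r+2$, each vertex of $S$ has a neighbor in $L$. So $S\cup L$ is an $s$-constellation, and by \eqref{st:interrupt} it is interrupted, with the ordering $x_r,\ldots,x_{t+1}$. If a vertex of $L$ had two neighbors in $S$, then by \eqref{st:interrupt} it would be adjacent to all of $x_1,\ldots,x_t$, and $K$ has no such vertex. Hence the constellation is ample, contrary to (I1).
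\end{proof}

\section{Excluding a complete bipartite induced minor}\label{sec:minor}

It remains to prove Theorem~\ref{thm:minor}. We follow the route to linear Erd\H{o}s--P\'osa bounds through protrusions and sublinear separators (see \cite{flst,fst}), keeping track of the dependence on $c$. Protrusions are also central to \cite{crt}.

We use two known results. The first is the separator theorem of \cite{kl}, converted to a bound on treewidth by \cite{dn}.

\begin{theorem}[Korhonen and Lokshtanov \cite{kl}; Dvo\v{r}\'ak and Norin \cite{dn}]\label{thm:kl}
For every graph $H$, graphs with $m$ edges and no induced minor isomorphic to $H$ have treewidth $O_H(\sqrt m)$.
\end{theorem}

\begin{theorem}[Bourneuf, Buci\'c, Cook, Davies \cite{bbcd}; Gir\~ao and Hunter \cite{gh}]\label{thm:degree}
For every graph $H$ there is a constant $C$ such that for all $t\ge2$, graphs with no $K_{t,t}$ subgraph and no induced subdivision of $H$ have average degree at most $t^C$.
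\end{theorem}

Fix $b$; all constants below depend only on $b$. We may assume that $a\ge2$. A graph with no $K_a$ and no induced $K_{b,b}$ has no $K_{a^b,a^b}$ subgraph, by Ramsey's theorem. So by Theorem~\ref{thm:degree}, there is $C_0\in\poi$ such that, for every $a\ge2$, graphs with no $K_a$ and no induced $K_{b,b}$ minor are $a^{C_0}$-degenerate. Put
\[d=a^{C_0},\qquad D=3^{C_0},\qquad r=c+2D(d+1).\]
By Mader's theorem \cite{diestel}, there is $\Delta\in\poi$ such that every $n$-vertex graph with no $K_{b,b}$ minor has at most $\Delta n$ edges.

\begin{lemma}\label{lem:sqrt}
There is a constant $C_1$ such that if $G$ has no $K_a$ and no induced $K_{b,b}$ minor, and $Z\subseteq V(G)$ satisfies $\tw(G\setminus Z)<c$, then $\tw(G)\le c+C_1\sqrt{r|Z|}$.
\end{lemma}
\begin{proof}
We first enlarge $Z$.

\sta{There is $Z'\supseteq Z$ with $|Z'|\le(4D+1)|Z|$ such that each component of $G\setminus Z'$ has at most $3r$ neighbors in $Z'$.\label{st:protrusion}}

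Apply Lemma~\ref{lem:bags}(b) to the connected subsets of $G\setminus Z$ with at least $r$ neighbors in $Z$, obtaining $X_1,\ldots,X_n$. Partition $Z$ into $d+1$ stable sets. Each of them, together with the contracted sets $X_1,\ldots,X_n$, forms a bipartite induced minor of $G$, which is $D$-degenerate. Adding up the edges gives $nr\le D|Z|+D(d+1)n$, and so $n\le2D|Z|/r$.

In the tree decomposition of $G\setminus Z$, close the set of nodes with bags $\beta(X_1),\ldots,\beta(X_n)$ under least common ancestors. This gives at most $2n$ nodes, and each component of the rest of the tree is adjacent to at most two of them. Let $W$ be the union of their bags and let $Z'=Z\cup W$. Then $|W|\le2nc\le4D|Z|$, and each component of $G\setminus Z'$ has fewer than $r$ neighbors in $Z$ and at most $2c$ in $W$. This proves \eqref{st:protrusion}.
\medskip

Let $T$ be obtained from $G[Z']$ by making $N(K)$ a clique for every component $K$ of $G\setminus Z'$. Each $N(K)$ lies in a bag of any tree decomposition of $T$, so $\tw(G)\le\tw(T)+c$.

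\sta{$T$ has at most $21\Delta r|Z'|$ edges.\label{st:torso}}

Order $Z'$ so that each vertex has at most $d\le r$ earlier neighbors in $G$. For each $uv\in E(T)\setminus E(G)$, fix a component $K_{uv}$ of $G\setminus Z'$ with $u,v\in N(K_{uv})$. Select each vertex of $Z'$ independently with probability $p=1/(5r)$. Say that $uv$ \emph{survives} if $u,v$ are the only selected vertices in $N(K_{uv})$, both are selected, and neither has a selected earlier neighbor in $G$. This has probability at least $p^2(1-p)^{5r}\ge p^2/4$.

Let $J$ be the graph formed by the surviving edges. Its vertex set is stable in $G$, and contracting the sets $K_{uv}$ shows that the $1$-subdivision of $J$ is an induced minor of $G$. Every minor of $J$ is therefore an induced minor of $G$, and so $|E(J)|\le\Delta|V(J)|$. Taking expectations gives $|E(T)\setminus E(G)|\le4\Delta|Z'|/p=20\Delta r|Z'|$. Since $G[Z']$ has at most $r|Z'|$ edges, this proves \eqref{st:torso}.

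\sta{The $1$-subdivision of $K_{b,b}$ is not an induced minor of $T$.\label{st:nominor}}

Suppose it is, with branch sets $P_u$ for the vertices and $P_{uv}$ for the edges of $K_{b,b}$. Add to each branch set $P$ all components of $G\setminus Z'$ with a neighbor in $P$, obtaining $P^+$. These sets are connected in $G$, and two of them are anticomplete in $G$ exactly when the original sets are anticomplete in $T$. For each edge $uv$, take the interior of a shortest path from $P_u^+$ to $P_v^+$ in $P_u^+\cup P_{uv}^+\cup P_v^+$. These interiors and the sets $P_u^+$ exhibit the $1$-subdivision of $K_{b,b}$, and hence $K_{b,b}$, as an induced minor of $G$. This contradiction proves \eqref{st:nominor}.
\medskip

By \eqref{st:protrusion}--\eqref{st:nominor} and Theorem~\ref{thm:kl}, we have $\tw(T)=O(\sqrt{r|Z|})$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:minor}]
Suppose that $G$ satisfies none of (a)--(c), and let $Z$ be a smallest set with $\tw(G\setminus Z)<c$. Put $C_2=C_1+2$ and $p=64C_2^2r$.

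Starting with $G$, we repeat the following step while some component $K$ of the current graph contains $n>p$ vertices of $Z$. By Lemma~\ref{lem:sqrt}, $\tw(K)+1\le C_2\sqrt{rn}$. So we can delete at most $C_2\sqrt{rn}$ vertices of $K$ to leave components with at most $n/2$ vertices of $Z$ each. Charge $C_2\sqrt{r/n}$ to each vertex of $Z\cap K$.

For a fixed vertex, the successive values of $n$ exceed $p$ and decrease by a factor of at least two each time. Its total charge is thus at most $4C_2\sqrt{r/p}=1/2$. Hence the set $W$ of all deleted vertices has size at most $|Z|/2$.

Fewer than $h$ components of $G\setminus W$ have treewidth at least $c$. Deleting $W$ and the vertices of $Z$ in these components leaves a graph of treewidth less than $c$. By the minimality of $Z$, we have $|Z|\le|Z|/2+hp$, that is, $|Z|\le2hp$. A final application of Lemma~\ref{lem:sqrt} gives
\[\tw(G)\le c+C_1\sqrt{2rhp}=O(r\sqrt h).\]
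Since $r\le c+a^{O(1)}$, the theorem follows.
\end{proof}

\end{document}
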